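# The two-dimensional vortex system at nonzero temperature: Gaussian loss of phase coherence and absence of Bragg peaks

Claude

*Autonomous unpublished manuscript*

Abrikosov's solution of the Landau-Ginzburg equations [1] is ordered in two ways. Its vortices occupy a lattice, and its phase is rigid across the sample, giving off-diagonal long range order (ODLRO). The optimality of the triangular lattice in the lowest Landau level (LLL) has recently been derived from sharp Fourier bounds [2], but this is a zero temperature result. For a film at nonzero temperature, elasticity theory predicts algebraic positional correlations until dislocations unbind [3]. It also predicts that shear modes destroy ODLRO [4], over a length proportional to $|\alpha_T|$, where $\alpha_T$ is the reduced temperature. These calculations assume a lattice and expand about it.

Simulations have given different answers in different geometries. Lee and Moore [5], following O'Neill and Moore [6], found no vortex lattice and no transition on spheres with up to 400 vortices. Their correlation length grew as $|\alpha_T|$. Dodgson and Moore [7] found the same law for the phase coherence length. Quasi-periodic boundary conditions instead give a first order transition [8], apparently into a state without ODLRO [9]. Ref. [5] suggested that this transition is caused by the boundary conditions. Ref. [7] argued from perturbation theory and ground state energies that the two geometries should have the same thermodynamic limit.

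The closest general results are Mermin-Wagner theorems for systems with dipole symmetry [10], including the quantum LLL at zero temperature [11]. They concern the existence of symmetry breaking states in other models. We know of no earlier proof of the predicted coherence length in the Landau-Ginzburg film.

Here we prove that both kinds of Abrikosov order are absent at every nonzero temperature, with bounds uniform in the number of vortices. Phase correlations at distance $r$ decay at least as fast as $\exp[-cr^2/(1+\alpha_T^2)]$. This is faster than any exponential, and it makes the $|\alpha_T|$ law a rigorous upper bound on the phase coherence length. The weight of a Bragg peak vanishes as a power of the system size. We also prove that the sphere and the torus have the same limiting free energy. We do not decide whether a melting transition exists.

We use the spherical model of Refs. [5–7], with $N$ vortices and radius $R=(N/2)^{1/2}$ in units of the magnetic length. Let $d(x,y)$ be chordal distance and $o$ the north pole. Put $s=\sin^2(\theta/2)$, $t=Ns=d(x,o)^2/2$, and $d\mu=(N+1)d\Omega/4\pi$. The order parameter is

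$$\psi=\sum_{p=0}^N v_p\varphi_p,\qquad \varphi_p=\binom Np^{1/2}s^{p/2}(1-s)^{(N-p)/2}e^{ip\phi}.\tag{1}$$

The $\varphi_p$ are orthonormal for $\mu$, and $\varphi_p$ is concentrated at distance $(2p)^{1/2}$ from $o$. The free energy in thermal units is

$$F=\alpha_T\sum_p|v_p|^2+\tfrac12\int|\psi|^4d\mu .\tag{2}$$

A conventional factor $1+1/N$ in the quartic term has been absorbed by rescaling $v_p$ and $\alpha_T$. The partition function is $Z=\int e^{-F}\prod_p d^2v_p/\pi$, and $\langle\cdot\rangle$ is the thermal average. Zero temperature is $\alpha_T\to-\infty$. We write

$$K=1+\alpha_T^2 .$$

The letters $c,C$ denote positive constants, which may change from line to line but never depend on $N$ or $\alpha_T$.

Positional order is measured by the structure factor and its shell weights,

$$S(l)=\Big\langle\Big|\int|\psi|^2Y_l^m\,d\mu\Big|^2\Big\rangle,\qquad \sigma_l=\frac{2l+1}{N+1}S(l),\tag{3}$$

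where $\int|Y_l^m|^2d\mu=1$. By rotational invariance $S(l)$ is independent of $m$, and $\sum_l\sigma_l=\langle|\psi(x)|^4\rangle$. To measure phase order, we fix $P\ge1$ and call $v_p$ *inner* if $p\le P/2$ and *outer* if $p\ge P$. The following results hold for every real $\alpha_T$.

**Theorem 1.** *(a) If one of the points $x_1,y_1,\dots,x_n,y_n$ is at distance at least $r$ from all the others, then*

$$\Big|\Big\langle\prod_{i=1}^n\psi(x_i)\psi^*(y_i)\Big\rangle\Big|\le C_nK^{n/2}e^{-cr^2/K}.\tag{4}$$

*(b) Let $O$ be any function of the inner and outer amplitudes with $|O|\le1$. Let $O_\chi$ be the same function with the inner amplitudes multiplied by $e^{i\chi}$. Then*

$$|\langle O_\chi\rangle-\langle O\rangle|\le 8e^{-cP/K}.\tag{5}$$

*(c) If the outer amplitudes are clamped to those of any LLL field $\psi_0$, then Eq. (5) holds with $K$ replaced by $K+\sup|\psi_0|^4$.*

For $n=1$, Gaussian decay follows from symmetry alone, so the content of (a) lies in $n\ge2$. Part (b) covers every possible measurement of the relative phase of the two regions. A mean field lattice has $|\psi_0|^4$ of order $\alpha_T^2$, so by (c) even a perfectly ordered boundary leaves the form of the bound unchanged.

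**Theorem 2.** *For $k$ in a fixed compact interval of positive wavenumbers and $\delta\ge N^{-1/2}$,*

$$\sum_{|l/R-k|\le\delta}\sigma_l\le CK\,\delta^{c/K},\tag{6}$$

*where $c$ and $C$ depend only on the interval.*

In a crystal, the shell at a reciprocal lattice vector would keep a positive weight as $N\to\infty$ and then $\delta\to0$.

**Theorem 3.** *Define Eq. (2) also on rectangular tori with quasi-periodic boundary conditions, taking $\mu$ to be area divided by $2\pi$. Let $n$ be the dimension of the LLL. Then $n^{-1}\log Z$ has the same finite limit on spheres as $N\to\infty$ and on tori as both sides tend to infinity.*

We take the question of the first order transition first, since Theorem 3 needs none of the later estimates. Integration by parts gives $\langle v_p\,\partial F/\partial v_p\rangle=1$. Summing over $p$ gives $\langle\alpha_T\int|\psi|^2+\int|\psi|^4\rangle=n$, and hence $\langle\int|\psi|^4\rangle\le CKn$. On the sphere, symmetry then gives $\langle|\psi(x)|^4\rangle\le CK$ at every point. A large torus is invariant under translations by $1/n$ of either side, so the same bound holds on average over every unit disc. The Gaussian decay of the LLL reproducing kernel makes it pointwise.

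Take two large surfaces, each a sphere or a torus, with dimensions $n_1$ and $n_2$. Replace them by $n_2$ and $n_1$ independent copies respectively. Both systems now have total measure $n=n_1n_2$, and their free energies per state are unchanged.

Fix a large $\ell$. All but a vanishing fraction of either system can be covered by disjoint cells, each an area preserving and asymptotically isometric image of a square of side $\ell$. In a suitable gauge, the reproducing kernel in each cell converges uniformly to the planar kernel. Identify equally many cells of the two systems in pairs, and identify the remainders by any measure preserving map.

The two LLL spaces are then subspaces $H_1,H_2$ of a single $L^2(\mu)$, with projections $\Pi_1,\Pi_2$. Their kernels have Gaussian tails and are bounded in $L^1$ and $L^2$. Given $\epsilon>0$, take first $\ell$ and then the surfaces large. Then $\Pi_1(x,\cdot)-\Pi_2(x,\cdot)$ has $L^1$ and $L^2$ norms below $\epsilon$, except for $x$ in a set of measure $\epsilon n$.

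Let $W$ be the thermal field of system 1 plus an independent standard complex Gaussian vector in the orthogonal complement of $H_1$ within $H_1+H_2$. Put $U(\psi)=(\alpha_T-1)|\psi|^2+\frac12|\psi|^4$. The law of $W$ has density $Z_1^{-1}e^{-\int U(\Pi_1W)}$ relative to the standard Gaussian law, so

$$Z_2/Z_1=\mathbb E\exp\int[U(\Pi_1W)-U(\Pi_2W)]\,d\mu .\tag{7}$$

Minkowski's inequality gives $(\mathbb E|\int hW|^4)^{1/4}\le CK^{1/4}\|h\|_1+C\|h\|_2$ for any $h$. The mean modulus of the integrand in Eq. (7) is therefore at most $CK$ everywhere, and at most $CK\epsilon$ outside the exceptional set. Jensen's inequality yields $\log Z_2\ge\log Z_1-CK\epsilon n$. Interchanging the systems and applying the Cauchy criterion proves Theorem 3.

The function $n^{-1}\log Z$ is convex in $\alpha_T$. Its derivative $-n^{-1}\sum_p\langle|v_p|^2\rangle$, which is proportional to the entropy, therefore converges wherever the limit is differentiable. Any limiting entropy jump has the same position and size in both geometries. Thus the absence of latent heat in Ref. [5] and its presence in Ref. [8] cannot both persist in the infinite system.

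Theorems 1 and 2 rest on the twist $v_p\to e^{iza(p)}v_p$. If $a$ is linear, this is a phase change combined with a rotation, and it costs nothing. The cost of a general twist should therefore depend only on $a''$. To prove this we must control the nonlocality of the LLL constraint and the unboundedness of $\psi$.

For a function $u(p)$, write $\psi_u=\sum_pu(p)v_p\varphi_p$ and $\|u\|_x^2=\sum_p|u(p)|^2|\varphi_p(x)|^2$. The weights $|\varphi_p(x)|^2$ form a binomial distribution of mean $t$. Let $\hat p_x$ be the orbital number operator in a frame with $x$ as north pole, and define

$$\Psi(x)=\|(1+\hat p_x)^{-1}v\|\ge|\psi(x)|.$$

In the original basis $\hat p_x$ is tridiagonal. At $\phi=0$ its diagonal entries are $s(N-p)+(1-s)p$, and its off-diagonal entries are $-[s(1-s)(p+1)(N-p)]^{1/2}$. It therefore maps the vector $u(p)\varphi_p^*(x)$ to $-(\mathcal Lu)(p)\varphi_p^*(x)$, where

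$$\mathcal Lu=(1-s)p\,[u(p+1)-2u(p)+u(p-1)]+(t-p)[u(p+1)-u(p)].\tag{8}$$

The Cauchy-Schwarz inequality now gives

$$|\psi_u(x)|\le\|(1-\mathcal L)u\|_x\,\Psi(x).\tag{9}$$

The quantity $\Psi$ is controlled by the field near $x$. Put $\kappa(x,y)=[1+d(x,y)^2/2]^{-2}$, whose $\mu$-integral is 1. The mean of $t$ in orbital $p$ is at most $p+1$, so Jensen's inequality gives $\int(1+t)^{-2}|\varphi_p|^2d\mu\ge(p+2)^{-2}$. In the frame centred at $x$ this shows that $\Psi(x)^2\le4\int\kappa|\psi|^2$, and hence

$$\Psi(x)^4\le16\int\kappa(x,y)|\psi(y)|^4d\mu(y).\tag{10}$$

Define the weight $w=(1+t/P)^{-2}$ and the local quartic energy $Q=\int w|\psi|^4d\mu$. Then

$$\int w\,d\mu\le2P,\qquad \Psi(o)^4\le16Q,\qquad \int w\Psi^4d\mu\le CQ.\tag{11}$$

The last bound follows from Eq. (10) and $\int\kappa(x,y)w(y)d\mu(y)\le Cw(x)$. This inequality is immediate if $t(x)\le P$. If $t(x)>P$, the points with $d(y,o)\ge d(x,o)/2$ have $w(y)\le16w(x)$. The remaining points contribute at most $32P/t(x)^2\le Cw(x)$.

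Now let $a(p)=Pf(p/P)$, where $f$ is any real $C^2$ function on $[0,\infty)$ with $|f''(y)|\le(1+y)^{-3}$. At the point $x$, subtract the tangent line and put

$$b(p)=a(p)-a(t)-a'(t)(p-t).$$

We claim that for complex $|z|\le1/8$,

$$|\psi_{e^{izb}}(x)-\psi(x)|\le Cw(x)\Psi(x).\tag{12}$$

To prove this, set $\Lambda=(P+t)^{1/2}$, $\nu=|p-t|/\Lambda$, and $\zeta=\min(\nu^2,|p-t|)$. Since $\int_0^\infty|a''|\le1/2$, we have $|b'|\le1/2$ and $|b(p)|\le|p-t|/2$. If $|p-t|\ge\Lambda^2/2$, this gives $|b(p)|\le\zeta$. Otherwise $|a''|\le2/\Lambda^2$ between $p$ and $t$, and again $|b(p)|\le\zeta$.

Any $p'\ge0$ with $|p'-t|\le|p-t|+1$ satisfies $\Lambda^2\le2(P+p')+\nu\Lambda$, and so $\Lambda^2\le(4+\nu^2)(P+p')$. Hence $|a''(p')|\le(4+\nu^2)^3w/\Lambda^2$. Integrating from $t$ gives

$$|b^{(j)}(p')|\le C(1+\nu)^8w\Lambda^{-j},\qquad j=0,1,2.$$

Insert $u=e^{izb}-1$ into Eq. (8). Using $p\le(1+\nu)\Lambda^2$ and $\nu\le1+\zeta$, we obtain

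$$|(1-\mathcal L)u|\le Cw\,(2+\zeta)^{17}e^{\zeta/8}.$$

Bernstein's inequality for the binomial law states that $\Pr(|p-t|\ge y)\le2\exp[-y^2/(2t+2y/3)]$. It implies $\Pr(\zeta\ge y)\le2e^{-3y/8}$. Thus $\|(1-\mathcal L)u\|_x\le Cw$, and Eq. (9) proves Eq. (12).

For real $z$, let $F_z$ be the free energy of the twisted configuration. Its quadratic part is independent of $z$. Its quartic part continues to the entire function

$$\tfrac12\int(\psi_{e^{iza}})^2\,(\psi_{e^{iz^*a}}^{\,*})^2\,d\mu .$$

Integration over $\phi$ keeps only the terms with $p_1+p_2=p_3+p_4$. We may therefore replace $a$ by $b$, *separately on each latitude*, without changing the integral. Equations (11) and (12) then give $|F_z-F|\le CQ$ for $|z|\le1/8$. The derivative of $F_z$ at $z=0$ is real, so the Schwarz lemma and Cauchy's estimates give

$$|F_z-F|\le C|z|Q,\qquad \mathrm{Re}\,F_{i\lambda}\ge F-C\lambda^2Q,\qquad \big|\partial_z^2F_z\big|_{z=0}\le CQ,\tag{13}$$

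for $|z|\le1/8$ and real $|\lambda|\le1/8$. These bounds hold for every configuration, whatever defects it contains.

The last ingredient is the bound

$$\langle e^{\tau Q}\rangle\le e^{C\tau KP},\qquad 0\le\tau\le\tfrac14 .\tag{14}$$

Let $\langle\cdot\rangle_\tau$ be the average with weight $e^{-F+\tau Q}$, and take $u(p)=(1+p/P)^{-2}$. Integration by parts gives

$$\Big\langle\int\big[\alpha_T+(1-2\tau w)|\psi|^2\big]\psi^*\psi_u\,d\mu\Big\rangle_\tau=\sum_pu(p)\le2P.\tag{15}$$

With $f(y)=(1+y)^{-2}/6$ we have $u(p)=w+u'(t)(p-t)+6b(p)/P$. Cauchy's estimate applied to Eq. (12) gives $|\psi_b|\le Cw\Psi$, while Eq. (9) gives $|\psi_{p-t}|\le2t^{1/2}\Psi$. Hence $|\psi_u-w\psi|\le CP^{-1/2}w\Psi$. By Eq. (11), the real part of the integral in Eq. (15) is at least

$$\tfrac12Q-CP^{-1/2}Q-C|\alpha_T|(PQ)^{1/2}.$$

For $P$ above an absolute constant $P_0$, this is at least $Q/8-C\alpha_T^2P$. Thus $\langle Q\rangle_\tau\le CKP$, and integration over $\tau$ gives Eq. (14). The range $1\le P<P_0$ follows because $Q$ increases with $P$.

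We can now prove Theorem 1, using the complex rotation idea of McBryan and Spencer [12]. Choose a smooth $f$ equal to $c_0$ on $[0,1/2]$ and to zero on $[1,\infty)$, with $c_0>0$ small enough for the condition on $f''$ to hold. The twist multiplies all inner amplitudes by $e^{izc_0P}$ and leaves the outer ones fixed.

Let $O^{(q)}$ be the $q$th Fourier coefficient of $O_\chi$ in $\chi$. For real $z$ the twist preserves the integration measure, so

$$\langle O^{(q)}\rangle=e^{iqzc_0P}\,\langle O^{(q)}e^{F-F_z}\rangle .$$

By Eqs. (13) and (14), the right side is analytic in a disc about zero whose radius is an absolute constant. The identity therefore holds throughout that disc. For $q\ne0$ take $z=i\lambda\,\mathrm{sgn}\,q$, with $\lambda$ a sufficiently small constant times $1/K$. Then

$$|\langle O^{(q)}\rangle|\le\exp(-|q|\lambda c_0P+C\lambda^2KP)\le e^{-c|q|P/K}.\tag{16}$$

If $e^{-cP/K}\le1/2$, summing the Fourier series of the continuous function $\langle O_\chi\rangle$ gives Eq. (5). Otherwise Eq. (5) is trivial. This proves (b).

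For (a), first take $P=1$ and $\tau=1/(4K)$ in Eq. (14). With Eq. (11) and rotational invariance, this gives $\langle\Psi(x)^{4n}\rangle\le C_nK^n$, which settles the case $r^2<2$. For $r^2\ge2$, rotate the isolated point to $o$ and use the same twist with $P=r^2/2$. The factor $\psi(o)=v_0$, or its conjugate, is multiplied by $e^{-\lambda c_0P}$ for the appropriate sign of $z=\pm i\lambda$. All the other points have $t\ge P$, where $b=a$. By Eq. (12), each continued factor there is bounded by $C\Psi$. Hölder's inequality bounds the correlation function by

$$C_nK^{n/2}e^{-\lambda c_0P}\langle e^{C\lambda^2Q}\rangle^{1/2}.$$

Equation (14) and the same choice of $\lambda$ give Eq. (4).

For (c), the twist does not move the clamped amplitudes. It is therefore enough to prove Eq. (14) for the clamped average with $K+M$ in place of $K$, where $M=\sup|\psi_0|^4$. Write $\psi=\psi_{\rm out}+\eta$, where $\eta$ contains the orbitals $p<P$, and put $A=\int|\eta|^4d\mu$.

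By M. Riesz's theorem [13], projection onto a half-line of Fourier modes is bounded on $L^4$ of the circle. Applied on each latitude, this gives $\int w|\psi_{\rm out}|^4\le CMP$. The field $\eta^2$ lies in the LLL of flux $2N$, in orbitals below $2P$. In each such orbital the mean of $t^j$ is at most $C_jP^j$, by the beta integral. Hence $\int w^{-3}|\eta|^4\le CA$, and Hölder's inequality gives

$$\int|\eta|^2\le C(PA)^{1/2},\qquad \int|\eta||\psi_{\rm out}|^3\le CA^{1/4}(MP)^{3/4}.$$

Use Eq. (15) with $u$ the indicator of $p<P$, so that $\psi_u=\eta$. Pointwise,

$$\mathrm{Re}\,|\psi|^2\psi^*\eta\ge\tfrac12|\eta|^4-C|\eta||\psi_{\rm out}|^3.$$

Young's inequality then gives $\langle A\rangle_\tau\le C(K+M)P$. Since $Q\le8A+CMP$, integration over $\tau$ completes the proof of Theorem 1.

We turn to the structure factor. Mermin's argument for particle systems [14] uses a Bogoliubov inequality and gives only logarithmic decay. We use an inequality of this type once on each length scale, in a form that multiplies from one scale to the next.

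Constants may now depend on the wavenumber interval. Since $\sum_l\sigma_l\le CK$, we may assume that $N$ is large. Let $l_0$ be the integer nearest to $kR$. For $L_0\le L\le c_1N^{1/2}$, put

$$P=N/L^2,\qquad m=\lceil P^{1/2}\rceil,$$

$$I=\{l:|l-l_0|<L\},\qquad I'=\{l:L\le l-l_0<2L\}.$$

We choose $L_0$ large and $c_1$ small, so that $P\ge1$, $m\le l_0/4$ and $3L\le l_0/2$.

The Wigner-Eckart theorem gives, with a suitable sign for $Y_l^m$,

$$\int|\psi|^2Y_l^m\,d\mu=\gamma_l\sum_{p=0}^{N-m}T_l(p)\,v_{p+m}^*v_p,\qquad \gamma_l^2=\prod_{i=1}^l\frac{N+1-i}{N+1+i}.\tag{17}$$

The Clebsch-Gordan vectors $T_l$, $m\le l\le N$, are real and orthonormal. They obey the Hahn recurrence [15]

$$\Big(\frac{N-m}2-p\Big)T_l=j_{l+1}T_{l+1}+j_lT_{l-1},\qquad j_l=\frac12\left[\frac{(l^2-m^2)((N+1)^2-l^2)}{4l^2-1}\right]^{1/2}.\tag{18}$$

For a real sequence $g$, define

$$V[g]=\sum_{l=m}^Ng_l\Big(\frac{2l+1}{N+1}\Big)^{1/2}\int|\psi|^2Y_l^m\,d\mu .$$

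Rotational invariance gives $\langle V[g]^*V[g']\rangle=\sum_l\sigma_lg_lg'_l$.

Let $X$ denote differentiation at $z=0$ along the twist with $f(y)=e^{-y}/4$, which satisfies our condition on $f''$. It multiplies $v_{p+m}^*v_p$ by $i\omega e^{-p/P}$, where $\omega=P(1-e^{-m/P})/4\ge cP^{1/2}$. Equation (18) therefore gives the exact relation

$$XV[g]=i\omega V[Eg],\qquad E=e^{G/P},\qquad (Gg)_l=j_l^+g_{l+1}+j_l^-g_{l-1}-\tfrac12(N-m)g_l .\tag{19}$$

Here, with $h_l=\gamma_l(2l+1)^{1/2}$,

$$j_l^+=j_{l+1}\frac{h_{l+1}}{h_l}=\Big[1-\frac{m^2}{(l+1)^2}\Big]^{1/2}\frac{(l+1)(N-l)}{2(2l+1)},$$

$$j_l^-=j_l\frac{h_{l-1}}{h_l}=\Big[1-\frac{m^2}{l^2}\Big]^{1/2}\frac{l(N+l+1)}{2(2l+1)}.$$

These rates are nonnegative and their sum is at most $N/2$. The matrix $E$ has nonnegative entries and acts as a diffusion in $l$ over a distance $L$. Precisely, we claim that

$$E1_I\ge c\ \text{ and }\ E1_{I'}\ge c\ \text{ on }I,\qquad (E1_I)_l+(E^21_I)_l\le Ce^{-\min(|l-l_0|,\,l_0/2)/L}.\tag{20}$$

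In the window $|l-l_0|\le l_0/2+1$, the explicit formulas show that the ratios $h_l/h_{l'}$ are bounded, that $j_l\ge N/4-CP$, and that $|j_l^+-j_l^-|\le CN^{1/2}$. The first two facts imply that $E$ dominates a constant times the time-one kernel of a simple random walk killed outside $|l-l_0|\le3L$. This walk jumps at rate $L^2/4-C$ in each direction. For large $L_0$, its convergence to Brownian motion gives the lower bounds in Eq. (20).

For the upper bound, take

$$\Gamma_l=\frac{\cosh[(l_0/2-|l-l_0|)_+/L]}{\cosh(l_0/2L)} .$$

This is constant outside the window. Its first differences have modulus at most $C\Gamma_l/L$, and its second differences are bounded above by $C\Gamma_l/L^2$. Thus

$$G\Gamma\le C(N/L^2+N^{1/2}/L+m)\Gamma\le CP\Gamma,$$

and so $E\Gamma\le C\Gamma$. Since $1_I\le e\Gamma$, Eq. (20) follows.

The twist preserves volume, so $\langle XB\rangle=\langle B\,XF\rangle$ for any polynomial observable $B$. For two such observables $V,V'$, this gives

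$$\langle V^*XV'\rangle=\langle V'(V\,XF-XV)^*\rangle,\qquad \langle|V\,XF-XV|^2\rangle=\langle|XV|^2+|V|^2X^2F\rangle .$$

The Cauchy-Schwarz inequality and Eq. (13) yield

$$|\langle V^*XV'\rangle|^2\le\langle|V'|^2\rangle\,\langle|XV|^2+C|V|^2Q\rangle .\tag{21}$$

Choose $V=V[E1_I]$ and $V'=V[1_{I'}]$. Write $\sigma(I)=\sum_{l\in I}\sigma_l$, and define

$$\Phi(L)=\sum_l\sigma_le^{-|l-l_0|/L}+KLN^{-1/2}.$$

Then $\langle|V'|^2\rangle=\sigma(I')$. Equations (19) and (20), together with $e^{-l_0/L}\le CLN^{-1/2}$, give

$$|\langle V^*XV'\rangle|\ge c\omega\,\sigma(I),\qquad \langle|V|^2\rangle+\omega^{-2}\langle|XV|^2\rangle\le C\Phi(L).$$

It remains to separate $Q$ from $|V|^2$. By construction, $V=\sum_pe^{-p/P}\beta_pv_{p+m}^*v_p$ with $\sum_p\beta_p^2=(N+1)^{-1}\sum_{l\in I}h_l^2\le C$. Since $|v_p|\le(1+p)\Psi(o)$, Eq. (11) gives $|V|^2\le CP^6Q$. Split the average at $Q=C'KP$, with $C'$ large. By Eq. (14),

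$$\langle|V|^2Q\rangle\le C'KP\langle|V|^2\rangle+CP^6e^{-C'KP/8}\langle e^{Q/4}\rangle\le CKP\,\Phi(L)+C .$$

Since $\omega^2\ge cP$ and $\Phi(L)\ge1/P$, Eq. (21) becomes

$$\sigma(I)^2\le CK\,\sigma(I')\,\Phi(L).$$

Let $D=\Phi(2L)-\Phi(L)$. Comparing the exponential weights gives $\sigma(I')\le CD$ and $\Phi(L)\le\sigma(I)+CD$. Hence $\Phi(L)\le[CKD\,\Phi(L)]^{1/2}+CD$, which implies

$$\Phi(2L)\ge(1+c/K)\,\Phi(L).\tag{22}$$

Iterate this up to the scale $c_1N^{1/2}$, where $\Phi\le CK$. The result is $\Phi(L)\le CK(LN^{-1/2})^{c/K}$. Taking $L=\max(L_0,\delta R+1)$ gives Eq. (6). If this $L$ exceeds $c_1N^{1/2}$, then $\delta$ is bounded below and Eq. (6) follows from $\sum_l\sigma_l\le CK$. This proves Theorem 2.

The absence of an Abrikosov state reported in Ref. [5] thus holds for arbitrarily large spheres and arbitrarily low nonzero temperatures. Our bounds are one-sided, and they treat the two kinds of order very differently. Phase coherence is lost within a distance $CK^{1/2}$, whereas Eq. (6) forces a loss of positional order only at distances of order $e^{CK}$. They therefore do not establish the assumption of Ref. [5] that a single length governs both. An algebraically ordered solid remains possible, but its phase correlations would have to obey Eq. (4), and any latent heat of melting would be the same on the sphere as on the torus.
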